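# Markov values outside the Lagrange spectrum for $\mathbb Q(\sqrt{-11})$ and for Hecke groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freiman proved in 1968 that the classical Markov spectrum $M$ is strictly larger than the Lagrange spectrum $L$. Our first result, Theorem 2.1, establishes this phenomenon in complex Diophantine approximation, for the field $\mathbb Q(\sqrt{-11})$. Our second result, Theorem 3.1, establishes it for every Hecke group $G_q$ with $q\ge5$. In each case the two spectra agree up to their first accumulation point, and $M\setminus L$ has positive Hausdorff dimension in every right neighbourhood of that point.

## 1. Introduction

The Lagrange spectrum records the best constants of rational approximation, and the Markov spectrum records the minima of indefinite binary quadratic forms. They agree below $3$ and contain a common half-line (see [CF]), but Freiman [Fr] found that they are different. The difference has positive Hausdorff dimension by the work of Matheus and Moreira [MM]. Its infimum is $3$ by the work of Erazo, Lima, Matheus, Moreira and Vieira [ELMMV].

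Both spectra have well-known generalisations. Let $\Gamma$ be either $\mathrm{PGL}_2(\mathcal O)$, where $\mathcal O$ is the ring of integers of an imaginary quadratic field of class number one, or the Hecke group $G_q$ generated by $z\mapsto-1/z$ and $z\mapsto z+2\cos(\pi/q)$. Write a cusp as $a/c$, where $(a,c)$ is the first column of an element of $\Gamma$. The *height* at $a/c$ of the geodesic with endpoints $x,y$ is
$$\frac{|x-y|}{|cx-a|\,|cy-a|}.$$
This is the Euclidean diameter of the geodesic once the cusp has been moved to $\infty$. The *Markov value* $m$ of a geodesic is the supremum of its heights, and $M$ is the set of finite Markov values. The set $L$ consists of the finite values of $\limsup_{a/c}(|c|\,|c\xi-a|)^{-1}$, where $\xi$ is not a cusp. We shall use the following theorem of Maucourant [Ma] and Parkkonen–Paulin [PP]:
$$L\text{ is the closure of the set of Markov values of closed geodesics.}\tag{1.1}$$

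The initial parts of these spectra have been studied by A. L. Schmidt for $\mathbb Q(i)$ and $\mathbb Q(\sqrt{-11})$ [S1, S2], and by Haas, Series and Vulakh for Hecke groups [HS, Se, V]. See also the recent papers [CK, CKS]. To our knowledge, whether $M=L$ had not been decided in the literature for any imaginary quadratic field, nor for any $G_q$ with $q\ge5$.

Theorem 2.1 shows that $M\ne L$ for $\mathbb Q(\sqrt{-11})$, and that $\inf(M\setminus L)=1.4682\ldots$ for this field. Theorem 3.1 gives the corresponding statement for all $G_q$ with $q\ge5$. We rederive what we need about the discrete parts of the spectra, and claim no novelty for those.

The proofs have two stages. First we locate the first accumulation point by excluding finite strings from a coding of geodesics. In the complex case we do this by enclosing cylinders in discs, as Bumby [B] and Matheus–Moreira–Pollicott–Vytnova [MMPV] do with intervals for the classical spectra. Just above this point, geodesics consist of long periodic blocks. We then apply the self-replication mechanism of Freiman and Flahive [Fr, Fl] to a period made of three blocks, a device taken from Lima–Matheus–Moreira–Vieira [LMMV1, LMMV2]. The difficult step in the classical setting is local uniqueness. Here it follows from a single non-resonance condition.

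The paper is arranged as follows. In §2 we state a criterion for $M\neq L$ and apply it to $\mathbb Q(\sqrt{-11})$. In §3 we apply it to Hecke groups. The criterion is proved in §4, and §5 discusses its limits.

## 2. The spectra of $\mathbb Q(\sqrt{-11})$

In this section $\eta=(1+\sqrt{-11})/2$ and $\Gamma=\mathrm{PGL}_2(\mathbb Z[\eta])$.

**Theorem 2.1.** *The smallest accumulation point of $M$ is the number $t=1.4682\ldots$ defined in (2.6). We have $M\cap(0,t]=L\cap(0,t]$, whereas*
$$\dim_H\big((M\setminus L)\cap(t,t+\varepsilon)\big)\ge(1-o(1))\frac{\log\log(1/\varepsilon)}{\log(1/\varepsilon)}\qquad(\varepsilon\to0).\tag{2.1}$$
*In particular, $M\ne L$ and $\inf(M\setminus L)=t$.*

### 2.1. Preliminaries

We begin with the criterion, which is valid for all the groups of §1. Let $0<\nu<1/4$. Let $J$ and $H$ be real $C^2$ functions near the origins of $\mathbb R$ and $\mathbb R^2$ such that
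$$J(0)=1,\quad J'(0)>0,\quad H(0,0)=t,\quad\nabla H(0,0)=A(-1,\mu),\quad A>0,\quad0<\mu<1.$$
Given a sequence $k=(k_i)_{i\in\mathbb Z}$ of large integers, put $\delta_i=(-\nu)^{k_i}$. By contraction, the equations
$$x_i=\delta_iJ(x_{i+1}),\qquad y_i=\delta_iJ(y_{i-1})$$
have unique small solutions. Set
$$m(k)=\sup_i\max\{H(x_{i+1},y_i),H(y_i,x_{i+1})\}.$$
Finally, let $\rho_a=1-(-\nu)^a$ for $a\ge1$, and $\rho_\infty=1$. All ratios $\rho_a/\rho_b$ lie in $[1-\nu,(1-\nu)^{-1}]$.

**Proposition 2.2.** *Estimate (2.1) holds under the following assumptions.*

* (a) *$m(k)\in M$ whenever $\min k_i$ is large enough.*
* (b) *For each $N$ there is $\varepsilon>0$ such that every Markov value of a closed geodesic in $(t,t+\varepsilon)$ equals $m(k)$ for a periodic $k$ with $\min k_i\ge N$.*
* (c) *$\mu\ne\nu^j\rho_a/\rho_b$ for all $j\in\mathbb Z$ and $1\le a,b\le\infty$.*

### 2.2. Coding of low geodesics

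Hyperbolic $3$-space has a $\Gamma$-invariant tessellation by ideal truncated tetrahedra [Cr, H]. The cells with a vertex at $\infty$ are the images under $z\mapsto\pm z+b$, $b\in\mathbb Z[\eta]$, of the cell with vertices
$$\infty,\ 0,\ 1,\ \eta,\ \tfrac\eta3,\ \tfrac\eta2,\ \tfrac{2\eta}3,\ \tfrac{2+\eta}3,\ \tfrac{1+\eta}2,\ \tfrac{1+2\eta}3,\ \tfrac{1+2\eta}5,\ \tfrac{2+2\eta}5.$$
Its vertical faces are a triangle over $[0,1]$ and hexagons over $[0,\eta]$ and $[1,\eta]$. Since any cusp can be moved to $\infty$, we can read off the following facts.

* Each hexagon is regular. A vertical hexagon has its centre at Euclidean height $1/2$, so the axis of a hexagon has height $1$ at each of its vertices.
* Two hexagons of a cell meet at the angle $\arccos(5/6)$.
* On either side of a hexagon, three alternate edges belong to the other hexagons of the adjacent cell. The two sides use complementary triples.

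Fix the threshold $t_0=1.46835$ and consider a geodesic with $m\le t_0$. Every point of a closed triangular face is equivalent to a point of Euclidean height at least $\sqrt3/2$. Every point of an edge is equivalent to a point of Euclidean height at least $1$. The geodesic therefore avoids these points and crosses a bi-infinite sequence of hexagons $F_n$.

Put $\sigma=e^{\pi i/6}$ and $\omega=e^{2\pi i/3}$. For each $n$, choose the Möbius coordinate $u$ in which the vertices of $F_n$ are the roots of $\zeta^6=-1$, the forward side of $F_n$ is $|u|<1$, and $F_{n-1}\cap F_n$ joins $\sigma$ to $\bar\sigma$. Then $F_n\cap F_{n+1}$ joins $-\tau_n\sigma$ to $-\tau_n\bar\sigma$ for some $\tau_n\in\{1,\omega,\bar\omega\}$. We denote these three possibilities by the letters $0,+,-$.

Write the forward and backward endpoints as $-\tau_np_n$ and $1/q_n$, where $|p_n|,|q_n|<1$. The height at the vertex $\zeta$ is
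$$\frac{|1+\tau_np_nq_n|}{|1-\zeta q_n|\,|\zeta+\tau_np_n|}.\tag{2.2}$$
Let $\alpha=(\sqrt{11}-\sqrt3)/2$ and $\beta=(\sqrt{11}+\sqrt3)/2$. The map $u\mapsto(1+\alpha u)/(\beta-u)$ is the rotation about the edge $(\sigma,\bar\sigma)$ through $\arccos(5/6)$ which moves the hexagon forwards. Changing coordinates by this rotation gives
$$p_n=\psi(\tau_{n+1}p_{n+1}),\qquad q_n=\psi(\tau_{n-1}q_{n-1}),\qquad\psi(u)=-\alpha+\frac3{\beta+u}.\tag{2.3}$$

If $\tau_n\ne1$, then $F_{n-1},F_n,F_{n+1}$ have a common vertex, which we call a *pivot*. It is $\bar\sigma$ for the letter $+$ and $\sigma$ for the letter $-$. Define
$$\chi(u)=\frac{\sqrt{11}+i}{2\sqrt3}\cdot\frac{\sigma+u}{\sigma-u}.$$
Put $(X_n,Y_n)=(\chi(p_n),\chi(q_n))$ at a letter $+$, and $(X_n,Y_n)=(\chi(\bar p_n),\chi(\bar q_n))$ at a letter $-$. By (2.2), the height at the pivot is $|X_n+Y_n|/2$. Hence
$$|X_n+Y_n|\le2.9367.\tag{2.4}$$

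### 2.3. Forbidden strings

Whenever we exclude a string, we also exclude its reverse and its negative. We write $D(c,r)$ for a closed disc. Every disc image below is obtained from the formula
$$\frac1{D(c,r)}=D\Big(\frac{\bar c}{|c|^2-r^2},\frac r{|c|^2-r^2}\Big)\qquad(|c|>r).$$
Tabulated centres and radii are correct to one unit in the last place.

#### 2.3.1. Exclusion of $+-$

Suppose that the geodesic crosses a hexagon at distance $\rho$ from its centre, at an angle $\varphi\le\pi/6$ from the nearest vertex. Its height at that vertex is at least $(\cosh\rho-\cos\varphi\sinh\rho)^{-1}$. The expression in brackets is convex in $\rho$. It is less than $0.677<1/t_0$ at $\rho=1/2$, and at most $1/2$ on the boundary of the hexagon. Thus $\rho<1/2$. On a vertical hexagon, the crossing point therefore has Euclidean height at least $0.303$ and lies within horizontal distance $0.261$ of the centre.

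If $+-$ occurs, then its two pivots coincide, so four consecutive hexagons share a vertex. Move this vertex to $\infty$. The hexagons then stand over four consecutive long sides in a horizontal strip of the triangulation by copies of $(0,1,\eta)$. The real parts of the first and fourth crossing points differ by at least $\frac32-0.261/\sqrt3>1.349$. The diameter of the geodesic is then at least $(1.349^2+4\cdot0.303^2)^{1/2}>1.47$, a contradiction.

#### 2.3.2. Exclusion of $0++$

Start from $\psi(D(0,1))=D(0.6173\ldots,0.5584\ldots)$ and apply (2.3). We obtain $|p_n|<0.37$, $0.55$ or $0.61$ when the letters following position $n$ begin with $0$, $+0$ or $++$ respectively. So $|p_n|,|q_n|<0.61$ for all $n$. On $D(0,0.61)$ we have $|\psi'|<0.82$. Define
$$\begin{aligned}\Delta(+0)&=D(0.446-0.104i,\ 0.054),&\Delta(0+)&=D(0.224+0.057i,\ 0.043),\\ \Delta(++)&=D(0.393-0.215i,\ 0.059),&\Delta(00)&=D(0.290,\ 0.043).\end{aligned}$$
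Assign conjugate discs to the negated strings, and put $\Delta(\tau v)=\psi(\tau\Delta(v))$ for longer strings.

| $v$ | centre of $\Delta(v)$ | radius |
|---|---|---|
| $+0+$ | $0.4715-0.0885i$ | $0.0230$ |
| $+0-$ | $0.4169-0.1093i$ | $0.0211$ |
| $+00$ | $0.4551-0.1317i$ | $0.0225$ |
| $++0$ | $0.4220-0.2225i$ | $0.0274$ |
| $+++$ | $0.3649-0.2061i$ | $0.0272$ |
| $0+0$ | $0.2168+0.0353i$ | $0.0183$ |
| $0++$ | $0.2309+0.0754i$ | $0.0207$ |
| $00+$ | $0.2991-0.0226i$ | $0.0171$ |
| $000$ | $0.2739$ | $0.0163$ |

*Table 1.*

Each disc in Table 1 lies in the disc of its first two letters. By contraction, $p_n\in\Delta(v)$ whenever the letters following position $n$ begin with $v$. The same holds for $q_n$, reading backwards.

At the second $+$ of $0++$ we have $Y_n\in\chi\Delta(+0)$. The first six rows of Table 2 cover all continuations, and each contradicts (2.4).

| $v$ | centre of $\chi\Delta(v)$ | radius | lower bound for $\lvert X_n+Y_n\rvert$ |
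|---|---|---|---|
| $+0$ | $1.7465-0.6883i$ | $0.2006$ | $3.35$ |
| $++$ | $1.3528-0.6850i$ | $0.1613$ | $3.02$ |
| $0+$ | $1.5566+0.2536i$ | $0.1418$ | $2.98$ |
| $00$ | $1.6594-0.0219i$ | $0.1483$ | $3.12$ |
| $0-0$ | $1.4014+0.0123i$ | $0.0518$ | $2.96$ |
| $0--$ | $1.3701-0.1013i$ | $0.0564$ | $2.95$ |
| $0+0$ | $1.5013+0.1976i$ | $0.0576$ | |

*Table 2.*

We set aside the constant sequences. In all other sequences, no two non-zero letters are adjacent.

#### 2.3.3. Exclusion of $+00$

Suppose that the letters at $n$ and $n+2$ are non-zero. Conjugating (2.3) by $\chi$ gives $X_n=S(X_{n+2})$ if they are equal, and $X_n=T(X_{n+2})$ if they are opposite, where
$$S(X)=\frac{(7+\sqrt{-11})X+13+\sqrt{-11}}{6X+7+\sqrt{-11}},\qquad T(X)=1+\frac1{1+\bar X}.\tag{2.5}$$
The same maps send $Y_n$ to $Y_{n+2}$.

A letter $+$ is now followed by $0+0$, $0-0$ or $00$. By Table 2, all $X_n$ and $Y_n$ have real part at least $1.349$ and imaginary part of modulus at most $0.26$. By (2.4), their real parts are at most $1.588$. On this rectangle $\operatorname{Re}T>1.38$. Together with the rows $0+0$ and $00$, this shows that all real parts exceed $1.38$. Hence they are all less than $1.56$.

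However, the real part on $\chi\Delta(v)$ exceeds $1.62,\ 1.68,\ 1.59,\ 1.57,\ 1.60$ for
$$v=00{+}0,\quad00{-}0,\quad000{+}0,\quad000{-}0,\quad0000$$
respectively. So $+00$ cannot occur.

Exactly every second letter is therefore non-zero. We recode the geodesic by the sequence of maps $S,T$, with one pivot between any two consecutive symbols.

#### 2.3.4. Exclusion of $SS$, $STTS$, $STTTT$ and $TTSTTT$

The real part exceeds $1.47$ on both discs $S(\chi\Delta(0{\pm}0))$, so (2.4) excludes $SS$.

The maps $T$ and $TS$ contract $\chi\Delta(0{-}0)$ into itself. By the first two rows of Table 3, they also preserve its subdisc $D=D(1.405+0.014i,\ 0.021)$. Hence $X_n\in D$ whenever the next symbol is $T$, and we obtain the following enclosures.

| next symbols | disc | centre | radius |
|---|---|---|---|
| $TS$ | $TS(D)$ | $1.39485+0.02957i$ | $0.00063$ |
| $TT$ | $T(D)$ | $1.41582+0.00242i$ | $0.00363$ |
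| $STS$ | $STS(D)$ | $1.51692+0.18541i$ | $0.00012$ |
| $STT$ | $ST(D)$ | $1.51927+0.19157i$ | $0.00069$ |
| $TTS$ | $TTS(D)$ | $1.41750+0.00516i$ | $0.00011$ |
| $TTT$ | $T^2(D)$ | $1.41394+0.00041i$ | $0.00062$ |
| $TTTT$ | $T^3(D)$ | $1.41426+0.00007i$ | $0.00011$ |

*Table 3.*

If the symbols read backwards and forwards from a pivot are
$$(STS,TTS),\quad(STT,TTS),\quad(STT,TTT)\quad\text{or}\quad(STS,TTTT),$$
then $|X_n+Y_n|$ exceeds $2.940$, $2.942$, $2.938$ or $2.93677$ respectively. Each case contradicts (2.4).

Apart from the constant sequence $T$, the sequence therefore consists of *blocks* $S(TS)^{k-1}$, with $2\le k\le\infty$, separated by $TTT$. We call $k$ the length of the block. An infinite block may be one-sided or two-sided.

### 2.4. Heights at the ends of blocks

Put $U=ST$, and let $X_*\approx1.51696+0.18551i$ be its attracting fixed point. Let $P_i$ be the value of $X$ at the left end of the $i$th block, and let $Q_i$ be the value of $Y$ at its right end. Then
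$$P_i=U^{k_i}T^2(P_{i+1}),\qquad Q_i=U^{k_i}T^2(Q_{i-1}),$$
and an infinite block gives the value $X_*$. The pivots at the two ends of a separator have heights $\frac12|P_{i+1}+T^3Q_i|$ and $\frac12|Q_i+T^3P_{i+1}|$. Since $T^3X_*\approx1.41366+0.00087i$, we have
$$t:=\tfrac12|X_*+T^3X_*|=1.46827\ldots<t_0.\tag{2.6}$$

Let $\mathcal C$ be the circle through $\pm\sqrt2$ with centre $3i/\sqrt{11}$. The real Möbius map $X\mapsto1+1/(1+X)$ has fixed points $\pm\sqrt2$. So $T$ interchanges $\mathcal C$ and $\bar{\mathcal C}$, and $T^2$ preserves $\mathcal C$ with its orientation. Substitution in (2.5) gives $S(\bar{\mathcal C})=\mathcal C$. Thus $U$ preserves $\mathcal C$, and $X_*$, $P_i$, $Q_i$ all lie on the arc $I=\mathcal C\cap STS(D)$, of length less than $0.0003$.

The multiplier of $U|_{\mathcal C}$ at $X_*$ is $-\nu$, where $\nu=0.0303\ldots$, and its other fixed point is $-TX_*$. Let $\xi$ be the Möbius map sending $X_*,T^2X_*,-TX_*$ to $0,1,\infty$. It is real on $\mathcal C$, where $\xi\circ U=-\nu\xi$. Define
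$$J=\xi T^2\xi^{-1},\qquad H(x,y)=\tfrac12|\xi^{-1}x+T^3\xi^{-1}y|.$$
Then $J(0)=1$ and $J'(0)>0$, and the numbers $x_i=\xi(P_i)$, $y_i=\xi(Q_i)$ satisfy the recursions of §2.1.

The unit tangent to $\mathcal C$ at $X_*$ in the direction of increasing $\xi$ is approximately $-0.4283-0.9036i$. With respect to arc length, the partial derivatives of $|X+T^3Y|$ at $(X_*,X_*)$ are approximately $-0.485$ and $0.00227$. So $A>0$ and $\mu\approx0.00468$.

On $I$, the unit tangent, the argument of $X+T^3Y$, and the logarithms of the derivatives of $T^3$ and $\xi$ vary by less than $0.001$. Also $0.99<J<1.01$ on $\xi(I)$. The mean value theorem now gives, for $x,y\in\xi(I)$,
$$H(x,y)-t=A'(\mu'y-x),\qquad A'>A/2,\quad0.004<\mu'<0.005.\tag{2.7}$$

**Lemma 2.3.** *Let adjacent blocks have lengths $k\le k'$. If $k=k'$ is finite and even, both heights at the ends of their separator are less than $t$. If $k=\infty$, both equal $t$. Otherwise one of them is at least $t+c\nu^k$, where $c>0$ is an absolute constant.*

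*Proof.* The two heights are $H(x,y)$ and $H(y,x)$, where $x$ and $y$ equal $(-\nu)^k$ and $(-\nu)^{k'}$ up to factors in $(0.99,1.01)$. The first two assertions follow from (2.7). If $k$ is odd, then $\mu'y-x>0.9\nu^k$. If $k$ is even and $k'>k$, then $\mu'x-y>(0.0039-1.01\nu^2)\nu^k>0.002\nu^k$. ∎

### 2.5. Proof of Theorem 2.1

We verify the assumptions of Proposition 2.2.

**Assumption (a).** Given a sequence of blocks, define $p_n,q_n$ by (2.3). They lie in the discs $\Delta(v)$, so they have modulus less than $0.52$. The corresponding geodesic meets the plane of $F_n$ within distance $2\operatorname{artanh}0.52<1.2$ of its centre. The inradius of $F_n$ is $\operatorname{arcosh}2>1.3$, so the geodesic has the prescribed coding. It remains to bound its heights at the cusps not considered in §2.4.

At the remaining pivots, one side reads $TS$ and the other reads $STS$, $STT$ or $TTS$. By Table 3, the height is less than $1.463$.

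At a hexagon with non-zero letter we have $p_n,q_n\in\Delta(0{\pm}0)$. These discs lie in $D(0,0.24)$. They are at distance more than $0.77$ from $\sigma,\bar\sigma$ and more than $0.96$ from the other vertices. By (2.2), the five vertices other than the pivot have height less than $1.06/(0.77\cdot0.96)<1.44$.

At a hexagon with letter $0$, only the vertices $\pm i$ do not belong to a neighbouring hexagon. Here $p_n,q_n\in\Delta({\pm}0)$, so their heights are less than $1.27/0.94^2<1.44$.

Finally, take a cusp belonging to no $F_n$ and move it to $\infty$. The geodesic then lies over a single triangle, say $(0,1,\eta)$. All lower faces of the cell over this triangle lie on hemispheres of radius less than $0.53$. So the height is less than $1.06$ if the geodesic misses the cell. Otherwise the geodesic crosses both lower hexagons, one of which lies over $D(\frac12+\frac{3i}{\sqrt{11}},\sqrt{3/44})$. One endpoint is in this disc and the other is in the triangle, so the height is less than $1.3$.

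Thus, for long blocks, the Markov value is $m(k)$.

**Assumption (b).** There are finitely many $\Gamma$-orbits of hexagons, so the closed geodesics are exactly those with periodic coding. The constant sequences set aside above and the single two-sided block give finitely many values, which we avoid by taking $\varepsilon$ small. Suppose that $t<m<t+\varepsilon$ and that some block has $c\nu^k\ge\varepsilon$. By Lemma 2.3, its neighbours have the same even length. So all blocks do, and $m<t$, a contradiction. Hence all block lengths tend to infinity as $\varepsilon\to0$.

**Assumption (c).** We have $\nu/(1-\nu)<\mu/\nu\approx0.154<1-\nu$.

Proposition 2.2 now gives (2.1). By Lemma 2.3, the set $M\cap(0,t)$ consists of finitely many exceptional periodic values and the values of the sequences with constant even block length. The latter tend to $t$. So $t$ is the smallest accumulation point of $M$, and $M\cap(0,t]\subset L$ by (1.1). ∎

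## 3. The spectra of Hecke groups

Put $\theta=\pi/q$ and $C=\cos\theta$. For even $q$, let $t_q=2/C$. For odd $q$, put $\gamma=2C-1$, let $z>1$ solve $z-1/z=1-\gamma$, and let
$$t_q=z+\frac{2+(1+\gamma)z}{1+\gamma+(1+\gamma^2)z}.$$

**Theorem 3.1.** *For $\Gamma=G_q$ with $q\ge5$, the smallest accumulation point of $M$ is $t=t_q$. The two spectra agree on $(0,t]$, and (2.1) holds. In particular, $\inf(M\setminus L)=t_q$.*

### 3.1. Preliminaries

The images of the edge $(0,\infty)$ cut the hyperbolic plane into regular ideal $q$-gons. Move the $n$th edge crossed by a geodesic to $(0,\infty)$, so that the endpoints become $-Y_n<0<X_n$. Then
$$X_n=N_{s_n}(X_{n+1}),\quad Y_{n+1}=N_{s_n}(Y_n),\qquad N_s(x)=\frac{x\cos s\theta+\cos(s-1)\theta}{x\cos(s+1)\theta+\cos s\theta},$$
with digits $s_n\in\{1-\frac q2,2-\frac q2,\dots,\frac q2-1\}$. Negating all digits inverts all $X_n$ and $Y_n$.

The heights at the ends of the $n$th edge are $X_n+Y_n$ and $1/X_n+1/Y_n$. One of them is at least $2$, whereas a cusp lying on no crossed edge has height at most $2C$. So $m$ is the supremum of these heights.

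Let $s_*=1$ and $v=(0)$ for even $q$. Let $s_*=\frac12$ and $v=(-\frac12,\frac12)$ for odd $q$. A *block sequence* is obtained from $\dots,s_*,-s_*,s_*,\dots$ by inserting $v$ after some digits $-s_*$, and $-v$ after some digits $s_*$. We write $k_i$ for the lengths of the blocks between insertions, and $h$ for the sequence with exactly one insertion.

Put $\psi(x)=N_{s_*}(1/x)$. Put $V=N_0$ for even $q$ and $V=N_{-1/2}N_{1/2}$ for odd $q$. After normalising signs, the values of the $i$th block read forwards and backwards satisfy
$$P_i=\psi^{k_i}V(P_{i+1}),\qquad Q_i=\psi^{k_i}V(Q_{i-1}).$$
The edges at the two ends of an insertion carry the heights $P_{i+1}+1/V(Q_i)$ and $Q_i+1/V(P_{i+1})$.

The fixed points of $\psi$ are $z>1$ and $-1/z$, where for odd $q$ the number $z$ is as above. The coordinate $\Omega(x)=(x-z)/(x+1/z)$ satisfies $\Omega\circ\psi=-\nu\Omega$ for some $\nu>0$. One checks that $z+1/V(z)=t_q$ and $V(z)<z$. With $\xi=\Omega/\Omega(Vz)$, set
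$$J=\xi V\xi^{-1},\qquad H(x,y)=\xi^{-1}x+1/V(\xi^{-1}y).$$
Then $J(0)=1$, $J'(0)>0$ and $A>0$. The constants $\nu$ and $\mu$ are computed in §§3.3–3.4, where we also prove the following statement.

**Proposition 3.2.** *A digit sequence with $m\le t_q$ is periodic or is a shift of $\pm h$.*

### 3.2. Exclusion of large digits

**Lemma 3.3.** *If $m\le2/C$, then $|s_n+s_{n-1}|\le1$ for all $n$. Moreover, either $|s_n|\le1$ for all $n$, or $s_n=-s_{n-1}$ for all $n$.*

*Proof.* Put $\tau=\tan(\theta/2)$, so that $\tau^2<0.106$. Write
$$\frac{X_n-1}{X_n+1}=\tau\tan a_n,\qquad\frac{Y_n-1}{Y_n+1}=\tau\tan b_n,\qquad|a_n|,|b_n|<\frac{\pi-\theta}2.$$
With $\phi(a)=\arctan(\tau^2\tan a)$, the recursions become $a_n=s_n\theta+\phi(a_{n+1})$ and $b_{n+1}=s_n\theta+\phi(b_n)$. The bound on the two heights becomes
$$|\sin(a_n+b_n)|\le\sin\theta\cos(a_n-b_n).\tag{3.1}$$
So $\Sigma_n=a_n+b_n$ satisfies $|\Sigma_n|\le\theta$. We also have $(2/C-X_n)(2/C-1/X_n)\ge1$, that is,
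$$X_n+1/X_n\le2/C,\tag{3.2}$$
and similarly for $Y_n$. This means that $|a_n|,|b_n|\le\pi/4$. In that range $|\phi|\le\tau^2$ and $0<\phi'\le2\tau^2$.

Let $d=s_n+s_{n-1}\in\mathbb Z$. Then
$$\Sigma_n=d\theta+\phi(a_{n+1})+\phi(b_{n-1}),\qquad a_{n+1}+b_{n-1}=\Sigma_{n+1}+\Sigma_{n-1}-d\theta-\phi(a_n)-\phi(b_n).$$
Since $\phi$ is odd, $|\Sigma_n-d\theta|\le2\tau^2\theta(2+|d|+2\tau^2)$. This rules out $|d|\ge2$.

Suppose that $|d|=1$. Then (3.1) and the concavity of the sine give
$$\big|\sin\tfrac12(a_n-b_n)\big|\le\tau\sqrt{3+2\tau^2}.\tag{3.3}$$
If one of the two digits has modulus greater than $1$, then $|a_n-b_n|$ is at least $3\theta-2\tau^2$ for even $q$, and at least $2\theta-2\tau^2$ for odd $q$.

* For even $q$, the left side of (3.3) is at least $\sin\theta=2\tau/(1+\tau^2)$. This is impossible because $\tau^2<0.072$.
* For odd $q\ge9$, it is at least $2\tau/(1+\tau^2)-\tau^2$. This is impossible because $\tau<0.177$.
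* For $q=5,7$, (3.1) would give $\sin(\theta-2\tau^2)\le\sin\theta\cos(2\theta-2\tau^2)$. The two sides are approximately $0.405$ and $0.295$ for $q=5$, and $0.338$ and $0.304$ for $q=7$.

Thus both neighbours of a digit $s$ with $|s|>1$ equal $-s$. ∎

### 3.3. Even $q$

Write $S=\sin\theta\le\frac12$. Here
$$\psi(x)=\frac{C+x}{\cos2\theta+Cx},\qquad z-\frac1z=\frac{2S^2}C,\qquad\frac1C<z<1.33,\qquad\nu=\frac{S^2}{(\cos2\theta+Cz)^2}<S^2.$$
Let $m\le2/C$. By Lemma 3.3 we may assume that all digits are $0$ or $\pm1$. If $(s_{n-1},s_n)=(0,1)$, direct substitution shows that $X_n+Y_n\le2/C$ is equivalent to
$$1/X_{n+1}-Y_{n-1}\ge2S^2/C.\tag{3.4}$$

If $s_{n+1}=0$, then $1/X_{n+1}<1/C$, and (3.4) gives $Y_{n-1}<\cos2\theta/C=N_{-1}(0)$. This is impossible. If $s_{n-2}\ne-1$, then $Y_{n-1}>C$, so
$$N_1(1/X_{n+2})=1/X_{n+1}>(1+S^2)/C=N_1\big(C/(2S^2)\big).$$
This contradicts (3.2), since $C/(2S^2)\ge(1+S)/C$. So $0,1$ always extends to $-1,0,1,-1$. By symmetry, every non-zero sequence is a block sequence.

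In the coordinate $\Omega$, inequality (3.4) becomes linear. Together with its reverse it reads
$$-\Omega(P_{i+1})\ge-\mu\,\Omega(Q_i),\qquad-\Omega(Q_i)\ge-\mu\,\Omega(P_{i+1}),\qquad\mu=\nu/z^2.$$
The map $V$ sends $(1,\infty)$ onto $(1,1/C)$. So a block of length $k$ has $-\Omega=(-\nu)^ke$, where $\nu<e<z(z-1)/(z+1)$. Hence adjacent blocks are both infinite or both of even length. Unequal even lengths would force $z^3(z-1)\ge z+1$, which is false. This proves Proposition 3.2.

In a block sequence, all values with leading digit $1$ lie between $1/C$ and $\psi(1)=1/(2C-1)$. So every height not described by $H$ is at most $C+1/(2C-1)<2/C$. This gives (a).

Finally, $z^2>1+2S^2>(1-\nu)^{-1}$ and $z^{-2}>\frac13>\nu/(1-\nu)$. So $\mu/\nu$ lies strictly between $\nu/(1-\nu)$ and $1-\nu$. This gives (c).

### 3.4. Odd $q$

Put $p=1+\gamma$, $r=1+\gamma^2<p$ and $g=\sqrt\gamma>0.78$. Here
$$\psi(x)=\frac{1+x}{\gamma+x},\qquad f(x):=\psi^2(x)=\frac{2x+p}{px+r},\qquad z<1.21,\qquad\nu=\frac{z(z-1)}{z+1}<0.115.$$
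We have $1/V(y)=f(1/y)$, so $t=f(z)+f(1/z)<2z\le2/C$. Moreover,
$$\frac{f(x)+f(1/y)-t}{(1-\gamma)^2}=\frac{x-z}{(px+r)(pz+r)}-\frac{y-z}{(p+ry)(p+rz)}.\tag{3.5}$$
It follows that
$$\frac\nu{\sqrt\mu}=\frac{p+rz}{pz+r}=1-\gamma\Big(1+\frac1z\Big)\nu^2,$$
and therefore $1+2\nu^2<\mu/\nu^2<(1-4\nu^2)^{-1}$. Every ratio $\rho_a/\rho_b$ is either at most $\rho_3/\rho_2=1+\nu^2/(1-\nu)$ or at least $\rho_1/\rho_3=(1-\nu+\nu^2)^{-1}$. This gives (c).

For sequences with digits $\pm\frac12$, the values with leading digit $\frac12$ lie in $(1,1/g]$. So heights at edges between opposite digits are less than $1+1/g<2\psi(1/g)\le t$. At an edge between equal digits, the smaller height is less than $2$. This gives (a).

Now let $m\le t$. By Lemma 3.3 we may assume that all digits are $\pm\frac12$. Write $[n_1,n_2,\dots]$ for the value of the sequence which starts with $\frac12$ and has runs of equal digits of lengths $n_1,n_2,\dots$. These values are ordered in the same way as ordinary continued fractions.

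A run of length at least $3$ produces a height of at least
$$\psi(1)+\psi(1/g)\ge2\psi\big(\tfrac12(1+1/g)\big)\ge2z>t,$$
because $\psi$ is convex and decreasing and $1+1/g\le2z$. Run lengths $1,2,1$ produce a height greater than $2f(1)$, which exceeds $t$ by (3.5). For run lengths $\dots,n_{-2},2,2,1,n_2,\dots$, the second $2$ carries the height
$$f(x)+f(1/y),\qquad x=[n_2,n_3,\dots],\quad y=[1,n_{-2},n_{-3},\dots].\tag{3.6}$$

We claim that every finite maximal string of $1$s among the run lengths has even length. Otherwise, apply (3.6) just before such a string of minimal odd length $k'$. Since $\psi(1)<[2,\dots]<\psi(0)$, we have $\nu^2<\Omega([2,\dots])<\nu z^2$. Hence $\Omega(x)>\nu^{k'+1}$. By (3.5) we must have $y>z$. So the preceding string of $1$s has odd length $k\ge k'$, and $\Omega(y)<\nu z^2\,\Omega(x)$. It follows that $y-z<(x-z)/5$. The ratio of the first denominator in (3.5) to the second is at most $xz<2$. So (3.5) is positive, which proves the claim.

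Consequently $y\le z$ in (3.6), and (3.5) gives
$$x<y\quad\text{or}\quad x=y=z.\tag{3.7}$$

Suppose that the strings of $1$s have bounded length. Then $x<y$ at every such position, throughout the orbit closure of our sequence. Read the run lengths as ordinary partial quotients. The classical height at this position is $3+\frac1{1+y'}-\frac1{1+x'}$, where $x'<y'$ are the corresponding ordinary continued fractions. At all other positions it is less than $2.9$. By compactness, the classical Markov value is less than $3$. By Markov's theorem [CF, Ch. 1], such a sequence is periodic.

Suppose instead that the strings of $1$s are unbounded. By (3.7), strings separated by $2,2$ (allowing empty strings) differ in length by at most $2$. If one is infinite, the sequence is alternating or a shift of $\pm h$. Otherwise there are adjacent blocks of lengths $k$ and $k+2$, with $k$ even and arbitrarily large, whose neighbours are also long. They produce the height $t+A(\mu-\nu^2+o(1))\nu^k>t$. This proves Proposition 3.2.

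### 3.5. Proof of Theorem 3.1

It remains to check (b). We claim that, given $N$, every string of length $N$ in a sequence with $t<m<t+\varepsilon$ occurs in $h$ or $-h$, provided that $\varepsilon$ is small.

If not, there are sequences with $m\downarrow t$ which carry a fixed offending string at the origin. Pass to a convergent subsequence. By Proposition 3.2 its limit is periodic. The limit has $m\le t$, so it differs from every term. Shift each term so that its nearest disagreement with the limit lies at the origin, and pass to a limit again. We obtain a sequence with $m\le t$ which agrees with a shift of the periodic sequence on a half-line, but not everywhere. It is not periodic and it contains the offending string. This contradicts Proposition 3.2.

The claim gives (b), and hence (2.1). The same compactness argument shows that $M$ has no accumulation point below $t$. The values below $t$ come from periodic sequences, and $t$ is the limit of the values of sequences with constant block length. So $M\cap(0,t]\subset L$ by (1.1). ∎

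## 4. Proof of the criterion

We now prove Proposition 2.2. Let $K$ be a large odd integer and put $\epsilon=\nu^K$. Let $k^*$ be the sequence of period $3$ with
$$(k_1^*,k_2^*,k_3^*)=(K,K+3,K+1),\qquad(\delta_1^*,\delta_2^*,\delta_3^*)=(-\epsilon,\ \nu^3\epsilon,\ \nu\epsilon).$$
Note that $\delta_1^*\delta_2^*\delta_3^*<0$. All sequences below have entries at least $N(K)$, where $N(K)\to\infty$. Error terms refer to $K\to\infty$ and are uniform in the sequences.

### 4.1. Two estimates

Write $h_i(k)=H(x_{i+1},y_i)$. Then
$$h_i(k)-t=A(\mu\delta_i-\delta_{i+1})+o(|\delta_i|+|\delta_{i+1}|).\tag{4.1}$$
The same formula holds for $H(y_i,x_{i+1})$ with $\delta_i$ and $\delta_{i+1}$ interchanged. In particular,
$$m_*:=m(k^*)=h_0(k^*)=t+A(1+\mu\nu+o(1))\epsilon.$$

Let $\Delta,\Delta'$ be differences of elements of $\{0\}\cup\{(-\nu)^n:n\in\mathbb Z\}$. A non-zero difference has modulus $\nu^n\rho_a$, and the set of numbers $\nu^j\rho_a/\rho_b$ is closed in $(0,\infty)$. So (c) gives a constant $c_0>0$ such that
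$$|\mu\Delta-\Delta'|\ge c_0\max(|\Delta|,|\Delta'|).\tag{4.2}$$
Note also that $\delta_i\ne\delta_i^*$ implies $|\delta_i-\delta_i^*|\ge(1-\nu^2)\nu^3\epsilon$.

**Lemma 4.1.** *Let $1\le j\le9$. Suppose that $k_i=k_i^*$ for $1-j<i<j$, and that $\delta_{1-j},\delta_j=O(\epsilon)$. Then*
$$h_0(k)-m_*=AJ'(0)^{j-1}\Big[\mu\,\delta_0^*\cdots\delta_{2-j}^*(\delta_{1-j}-\delta_{1-j}^*)-\delta_1^*\cdots\delta_{j-1}^*(\delta_j-\delta_j^*)\Big]+o(\epsilon^j),$$
*where the products are empty for $j=1$.*

*Proof.* We have $x_j-x_j^*=\delta_j-\delta_j^*+o(\epsilon)$. For $1\le i<j$, the mean value theorem gives $x_i-x_i^*=\delta_i^*(J'(0)+o(1))(x_{i+1}-x_{i+1}^*)$. The same applies to $y_0-y_0^*$. Now apply the mean value theorem to $H$. ∎

### 4.2. Local uniqueness and self-replication

**Lemma 4.2.** *For large $K$, the set $L$ has no point other than $m_*$ at distance less than $\epsilon^{11/2}$ from $m_*$.*

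*Proof.* By (1.1) and (b), it suffices to consider a periodic $k$ with $|m(k)-m_*|<\epsilon^{11/2}$. After a shift and possibly a reversal, $m(k)=h_0(k)$.

By (4.1) and (4.2), $\delta_0$ and $\delta_1$ are $O(\epsilon)$. Moreover, (4.1) and the bound $m(k)\le t+2A\epsilon$ give $|\delta_{i\pm1}|=O(|\delta_i|+\epsilon)$ for all $i$. So the size assumption in Lemma 4.1 holds in each application below.

Apply Lemma 4.1 successively with $j=1,\dots,5$. By (4.2), a first disagreement at step $j$ would make $|h_0(k)-m_*|$ at least a constant times $\epsilon^j$. Hence $k_i=k_i^*$ for $-4\le i\le5$.

Suppose that $k_{-n}\ne k_{-n}^*$, with $n\ge5$ minimal. Write $n+1=3l+j$, where $j\in\{1,2,3\}$ and $l\ge1$. Apply Lemma 4.1 at position $-3l$. The relevant product is $1$, $\delta_0^*$ or $\delta_0^*\delta_{-1}^*$, and so it is positive. Since $h_{-3l}(k)<m_*+\epsilon^{11/2}$, we conclude that $\delta_{-n}<\delta_{-n}^*$.

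If $j=3$, then $\delta_{-n}^*=-\epsilon$, so $\delta_{-n}\le-\nu^{-2}\epsilon$. By (4.1), $H(y_{-n},x_{1-n})>t+2A\epsilon$, a contradiction.

If $j\le2$, then $l\ge2$, and we may apply Lemma 4.1 at position $-3(l-1)$ with $j+3$ in place of $j$. The product acquires the negative factor $\delta_1^*\delta_2^*\delta_3^*$. So $h_{-3(l-1)}(k)-m_*$ is at least a positive constant times $\epsilon^5$, again a contradiction.

Thus $k_i=k_i^*$ for all $i\le5$. Since $k$ is periodic, $k=k^*$. ∎

### 4.3. A Cantor set of Markov values

Consider the sequences with $k_i=k_i^*$ for $i\le5$ and $k_i\ge K+2$ for $i\ge6$. They satisfy $\delta_6<\delta_6^*$.

By (4.1), all their heights other than $h_3,h_0,h_{-3},\dots$ are less than $m_*$. Lemma 4.1 with $j=3$ gives $h_3<m_*$, because $\delta_1^*\delta_2^*<0$. With $j=9$ it gives $h_{-3l}=m_*+O(\epsilon^9)$ for all $l\ge1$. With $j=6$ it shows that $h_0-m_*$ is positive and of order $\epsilon^6$, because $\delta_1^*\cdots\delta_5^*>0$. Therefore
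$$m(k)=h_0(k)\in(m_*,m_*+\epsilon^{11/2}).$$
By (a) and Lemma 4.2, all these values belong to $M\setminus L$.

Here $y_0$ is fixed, and $h_0(k)$ is a $C^1$ function of $x_6$ with non-vanishing derivative. The possible values of $x_6$ include the limit set of the maps
$$x\mapsto(-\nu)^nJ(x),\qquad K+2\le n\le K+2+K/\log K,$$
on $[-\epsilon,\epsilon]$. These maps have disjoint images, and their derivatives have modulus at least $\nu^{(1+o(1))K}$. So the limit set has Hausdorff dimension at least
$$(1-o(1))\frac{\log K}{K\log(1/\nu)}.$$
Taking the smallest odd $K$ with $2A\nu^K<\varepsilon$ proves (2.1). ∎

## 5. Further remarks and questions

### 5.1. Resonant cases

The criterion does not cover $q=3$ or $q=4$. There the formulas of §3 give $\mu=\nu^2$, so (c) fails. For $q=3$, the equality $\inf(M\setminus L)=3$ is the theorem of [ELMMV], proved by other means.

### 5.2. Other imaginary quadratic fields

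We have treated only one imaginary quadratic field. The discrete part of the Gaussian spectrum is governed by a Markov-type equation [S1], so we expect a resonance there too. Does $M\ne L$ hold for $\mathbb Q(i)$, and more generally for every imaginary quadratic field?
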